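\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Quasi-co-Frobenius Coalgebras and Rational Duals]
{A Short Proof of the Symmetric Characterization of
Quasi-co-Frobenius Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Iovanov says that a coalgebra $C$ is left and right
quasi-co-Frobenius exactly when some coproduct or product powers of $C$ and
of its rational dual are isomorphic. We give a short proof which needs only
the basic properties of injective comodules. A functional on $C$ is rational
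when it acts on $C$ with finite rank, and a direct comparison of the ranks of
its left and right actions carries the hypothesis from one side to the other.
The theory of semiperfect coalgebras, the locality of the duals of
indecomposable injectives and the projective presentations of the original
proof are not needed. The same comparison of ranks gives the uniqueness of
integrals for Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional algebra is Frobenius when its regular module is
isomorphic to its linear dual. It is quasi-Frobenius when these two modules
have the same indecomposable summands, possibly with different
multiplicities. Either condition can be tested on one side only, since
dualizing exchanges the two sides.

\medskip

For coalgebras of arbitrary dimension this argument is not available. The
co-Frobenius coalgebras of Lin \cite{L} and the quasi-co-Frobenius (QcF)
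coalgebras of G\'omez-Torrecillas and N\u{a}st\u{a}sescu \cite{GN} are defined
by embeddings of $C$ into $C^*$ and into a free $C^*$-module, respectively,
and both notions depend on the side. Iovanov showed that symmetry returns
when $C$ is compared with its rational dual $\Rat(C^*)$. An isomorphism
between the two, on either side, characterizes two-sided co-Frobenius
coalgebras \cite{I1}. An isomorphism between some of their powers
characterizes two-sided QcF coalgebras \cite[Theorem 1.7]{I2}. The latter
theorem is the subject of this note.

\medskip

The hard part of the theorem is to pass from an isomorphism of right modules
to the left QcF property. In \cite{I2} this takes two stages. First, each
indecomposable injective left comodule is identified with the dual $E^*$ of
an indecomposable injective right comodule $E$. This uses a characterization
of semiperfect coalgebras, the injectivity over $C^*$ of finite dimensional
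injective comodules, and the fact that $E^*$ is a local module. Second, an
infinite dimensional $E$ is ruled out. One shows that $\Rat(E^*)=0$, and then
derives a contradiction from a projective presentation of $E$ whose kernel
has no nonzero injective subcomodule, constructed as in \cite{I1}. The later
treatments of the first stage in \cite{I3} and \cite{DNT} also rest on
locality, and the further characterizations of QcF coalgebras in \cite{HIT}
invoke the theorem itself.

\medskip

We replace both stages by the following observation. A functional $u\in C^*$
is right rational if and only if $C\cdot u$ is finite dimensional. If $C$
embeds in $C^*$ as a right module, then $C\cdot u$ embeds in $C^*u$, and this
space is finite dimensional when $u$ is \emph{left} rational. So left rational
functionals are right rational. If $C$ only embeds in a power of $C^*$, the
same argument works once repeated summands of $C$ are discarded
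(Proposition \ref{key}). The left QcF property then follows by transposing
morphisms (Lemma \ref{hard}). For the converse, the isomorphism of products
is a formal consequence of the isomorphism of coproducts. In Section 2 we
apply the observation to integrals of Hopf algebras.

\medskip

What is offered here is the argument; the statements are known. In
particular, Iovanov proved in \cite{I3} that a one-sided QcF coalgebra is
semiperfect on both sides, and then its two rational duals coincide by
\cite[Theorem 2.4]{BDGN}. Proposition \ref{key} obtains the inclusion we need
without these results. Transposition is used as in
\cite[Proposition 1.2]{I2} and goes back to the balanced bilinear forms of
\cite{L}. Discarding multiplicities is close to the result of \cite{DNT} that
a basic right QcF coalgebra is right co-Frobenius. The description of the
rational dual in Proposition \ref{dual} can be found in \cite{BDGN} and, with
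a similar proof, in \cite[Section 2]{DNT}. The passage from coproducts to
products is the familiar absorption trick of Eilenberg and Pe{\l}czy\'nski.

\section{Quasi-co-Frobenius Coalgebras and Their Rational Duals}

Let $C$ be a coalgebra over a field $K$, with comultiplication
$c\mapsto c_1\otimes c_2$ and counit $\varepsilon$, and let $A=C^*$ be the
dual algebra. The actions $a\cdot c=c_1a(c_2)$ and $c\cdot a=a(c_1)c_2$ make
$C$ an $A$-bimodule, and
\begin{equation}\label{conv}
(ab)(c)=a(b\cdot c)=b(c\cdot a)\qquad(a,b\in A,\ c\in C).
\end{equation}
In particular $\varepsilon(a\cdot c)=\varepsilon(c\cdot a)=a(c)$. Modules are
always $A$-modules, and $M^{(I)}$ and $M^I$ denote the direct sum and the
product of copies of $M$ indexed by $I$.

An element $m$ of a right module $M$ is \emph{rational} if there are finitely
many $m_i\in M$ and $x_i\in C$ with $ma=\sum_i a(x_i)m_i$ for all $a\in A$.
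These elements form a submodule $\Rat(M)$ and are preserved by morphisms. The
same terms apply to left modules, and we put
$$R=\Rat(A_A),\qquad L=\Rat({}_AA).$$
Each statement below has a mirror image, obtained by passing to the
co-opposite coalgebra. We use the following textbook facts, valid for every
coalgebra (see \cite[Chapters 2 and 3]{DNR}).

\begin{itemize}
\item[(a)] The category ${}^C\Mm$ of left comodules is the category of
rational right modules. Its products are the rational parts of the products
of modules. A nonzero comodule has a simple subcomodule, and the dual of a
finite dimensional rational module is rational.
\item[(b)] The injective comodules are the direct summands of the comodules
$C^{(I)}$.
\item[(c)] Let $\Ss$ and $\Tt$ be sets of representatives of the simple left
and the simple right comodules. Their injective envelopes $E(S)$ and $E(T)$
represent the indecomposable injective comodules, and
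$$C_A\simeq\bigoplus_{S\in\Ss}E(S)^{n(S)},\qquad
{}_AC\simeq\bigoplus_{T\in\Tt}E(T)^{p(T)}$$
for some positive integers $n(S)$ and $p(T)$.
\end{itemize}
Every nonzero submodule of $E(S)$ contains $S$. Hence a morphism of modules
defined on $E(S)$ is injective as soon as it is nonzero on $S$.

For a right module $M$ and a left module $N$, the formula
$$\varphi^t(n)(m)=\varphi(m)(n)$$
matches morphisms $\varphi:M\to N^*$ of right modules with morphisms
$\varphi^t:N\to M^*$ of left modules. Indeed, both amount to a bilinear form
$\beta$ with $\beta(ma,n)=\beta(m,an)$. We call each of the two maps the
\emph{transpose} of the other. By \eqref{conv}, the duals of ${}_AC$ and $C_A$
are $A_A$ and ${}_AA$.

\begin{definition}[\cite{GN}]
The coalgebra $C$ is right (left) QcF if it embeds in some $A^{(I)}$ as a
right (left) module. It is QcF if both conditions hold.
\end{definition}

We begin by expressing rationality in terms of ranks.

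\begin{lemma}\label{rank}
Let $u\in A$. Then $u\in R$ if and only if $\dim C\cdot u<\infty$, and in that
case $\dim uA=\dim C\cdot u$. Likewise, $u\in L$ if and only if
$\dim u\cdot C<\infty$, and in that case $\dim Au=\dim u\cdot C$.
\end{lemma}

\begin{proof}
By \eqref{conv}, a relation $ua=\sum_i a(x_i)u_i$ holds for all $a\in A$ if and
only if $c\cdot u=\sum_i u_i(c)x_i$ for all $c\in C$. So $u\in R$ means that
$c\mapsto c\cdot u$ has finite rank. The dual linear map is $a\mapsto ua$,
which then has the same rank. The second assertion is the mirror image.
\end{proof}

The next proposition contains the main idea, in part (ii).

\begin{proposition}\label{key}
Suppose that $C$ embeds in some product $A^J$ as a right module. Then:\\
(i) $C$ is right QcF;\\
(ii) $L\subseteq R$;\\
(iii) for each nonzero $c\in C$ there is $u\in L$ with $u(c)\neq0$.
\end{proposition}

\begin{proof}
(i) For each $S\in\Ss$, some coordinate of
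$E(S)\hookrightarrow C\hookrightarrow A^J$ is nonzero on $S$. Choose one for
each $S$ and add them to get a morphism
$$F=\bigoplus_{S\in\Ss}E(S)\longrightarrow A.$$
The $S$ are pairwise nonisomorphic, so they are the only simple submodules of
$F$. The kernel contains none of them and is therefore zero. Thus
$C\hookrightarrow F^{(\NN)}\hookrightarrow A^{(\NN)}$.

(ii) Let $u\in L$. The embedding $F\hookrightarrow A$ sends
$F\cdot u=\bigoplus_S E(S)\cdot u$ into the finite dimensional space $Au$. So
the spaces $E(S)\cdot u$ are finite dimensional, and only finitely many of
them are nonzero. Hence $C\cdot u\simeq\bigoplus_S(E(S)\cdot u)^{n(S)}$ is
finite dimensional, and $u\in R$ by Lemma \ref{rank}.

(iii) Choose a coordinate $\varphi:C\to A$ of the embedding and an element
$d\in C$ with $\varphi(c)(d)\neq0$. Then $u=\varphi^t(d)$ satisfies
$u(c)\neq0$. It lies in $L$ because $\varphi^t:C\to A$ is a morphism of left
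modules and $C$ is rational.
\end{proof}

Following \cite{I2}, we consider three ways for $C$ and $R$ to be
\emph{weakly isomorphic}. Each asks for nonempty sets $I,J$ and an isomorphism
of left comodules, or equivalently of right modules:
\begin{itemize}
\item[(C1)] $C^{(I)}\simeq R^{(J)}$;
\item[(C2)] $\prod^C_I C\simeq\prod^C_J R$, where $\prod^C$ is the product in
${}^C\Mm$;
\item[(C3)] $\Rat(C^I)\simeq\Rat(A^J)$.
\end{itemize}
The first two are written $C\stackrel{\sigma}{\sim}R$ and
$C\stackrel{\pi}{\sim}R$ in \cite{I2}. The coordinates of a rational element
are rational, so $\Rat(A^J)=\Rat(R^J)$. Hence (C2) and (C3) are the same
condition. An isomorphism of modules $C^I\simeq R^J$ implies it, by taking
rational parts.

\begin{lemma}\label{hard}
If one of (C1), (C2), (C3) holds, then $C$ is QcF.
\end{lemma}

\begin{proof}
In each case $C$ embeds in $A^J$, so Proposition \ref{key} applies and $C$ is
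right QcF. Also, $R$ is a direct summand of one of the injective comodules
$C^{(I)}$ or $\prod^C_IC$. By (b), $R$ is therefore the sum of the images of
the morphisms of right modules $\varphi:C\to R\subseteq A$.

Let $0\neq d\in C$. By Proposition \ref{key}(ii) and (iii), some element of
$R$ does not vanish at $d$. So $\varphi(c)(d)\neq0$ for some such $\varphi$
and some $c\in C$, that is, $\varphi^t(d)\neq0$. The maps $\varphi^t$ are thus
the coordinates of an embedding of left modules of $C$ into a product of
copies of $A$. By the mirror image of Proposition \ref{key}(i), $C$ is left
QcF.
\end{proof}

For the converse we need to know the summands of $R$.

\begin{proposition}\label{dual}
Let $C$ be QcF. Then all $E(S)$ and $E(T)$ are finite dimensional, duality
gives a bijection between the isomorphism types of the $E(T)$ and those of
the $E(S)$, and $R\simeq\bigoplus_{T\in\Tt}(E(T)^*)^{p(T)}$ as right modules.
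\end{proposition}

\begin{proof}
Proposition \ref{key} applies on both sides, so $L=R$. View $E=E(T)$ as a
direct summand of ${}_AC$, and use Proposition \ref{key}(iii) to choose
$u\in R$ with $u(T)\neq0$. The morphism of left modules $E\to C\cdot u$,
$x\mapsto x\cdot u$, is nonzero on $T$ because $\varepsilon(x\cdot u)=u(x)$.
So it is injective, and $\dim E<\infty$ by Lemma \ref{rank}.

Since $C$ is left QcF, some morphism of left modules $\psi:E\to A$ is nonzero
on $T$, hence injective. The functionals in the image of $\psi^t:C\to E^*$
then have no common zero other than $0$, so $\psi^t$ is onto, as
$\dim E<\infty$. It splits, because $E^*$ is a direct summand of $A_A$. Thus
$E^*$ is an injective left comodule. It is indecomposable because $E$ is, so
it is isomorphic to some $E(S)$. The mirror argument and $E^{**}\simeq E$ give
the first two assertions.

Finally, write the decomposition of ${}_AC$ in (c) as
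$C=\bigoplus_\lambda E_\lambda$, so that $A_A=\prod_\lambda E_\lambda^*$. Each
$E_\lambda^*$ lies in $R$ by (a). Conversely, if $u\in R=L$, then
$u\cdot C=\bigoplus_\lambda u\cdot E_\lambda$ is finite dimensional. So
$u(E_\lambda)=\varepsilon(u\cdot E_\lambda)=0$ for all but finitely many
$\lambda$. Hence $R=\bigoplus_\lambda E_\lambda^*$.
\end{proof}

We can now assemble Iovanov's theorem.

\begin{theorem}[{\cite[Theorem 1.7]{I2}}]\label{main}
For a coalgebra $C$, the following conditions are equivalent.\\
(i) $C$ is QcF.\\
(ii) One of (C1), (C2), (C3) holds.\\
(iii) One of (C1), (C2), (C3) holds with $I=J=\NN$.\\
(iv) The mirror image of (ii), or that of (iii), holds.\\
(v) The indecomposable injective comodules on both sides are finite
dimensional, and $Q\mapsto Q^*$ is a duality from finite dimensional injective
left comodules to finite dimensional injective right comodules.\\
In this case all of (C1), (C2), (C3) hold with $I=J=\NN$.
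\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is
Lemma \ref{hard}.

(i)$\Rightarrow$(iii). We prove all three isomorphisms. By (c) and
Proposition \ref{dual}, both $C$ and $R$ are direct sums of the $E(S)$, each
occurring a finite, nonzero number of times. Hence $C^{(\NN)}\simeq R^{(\NN)}$,
and in particular $R$ is an injective comodule. Put $X=\prod^C_\NN C$ and
$Y=\prod^C_\NN R$. The embedding $C\hookrightarrow R^{(\NN)}\subseteq Y$
splits because $C$ is injective. Taking countable products, we see that $X$
is a direct summand of $\prod^C_\NN Y\simeq Y$, say $Y\simeq X\oplus Z$. Since
$X\simeq X\oplus X$,
$$Y\simeq X\oplus X\oplus Z\simeq X\oplus Y.$$
Exchanging the roles of $C$ and $R$ gives $X\simeq X\oplus Y$. So
$X\simeq Y$, which is (C2) and (C3).

(i)$\Leftrightarrow$(iv) follows, since (i) is its own mirror image.

(i)$\Rightarrow$(v) follows from Proposition \ref{dual}, because a finite
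dimensional injective comodule is a finite direct sum of indecomposable
injectives.

(v)$\Rightarrow$(i). Each $E(S)^*$ is an indecomposable injective right
comodule, so it is isomorphic to some $E(T)$. Then $E(S)\simeq E(T)^*$ is a
direct summand of $A_A$. By (c), $C$ is right QcF, and by symmetry it is left
QcF.
\end{proof}

\begin{remark}
The finiteness clause in (v) is not written out in \cite[Theorem 1.7]{I2}. It
is implicit in \cite[Corollary 1.4]{I2}, from which that item comes. The
corollary asks that duality match \emph{all} the $E(S)$ with \emph{all} the
$E(T)$. This is equivalent to (v), since $E(S)^*$ is a direct summand of
${}_AA$, hence cyclic, and a cyclic rational module is finite dimensional.

The clause cannot be omitted. The divided power coalgebra, for which
$A=K[[x]]$, is its own only indecomposable injective comodule on either side.
Its only finite dimensional injective comodule is therefore $0$, and the
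duality holds trivially. But $K[[x]]$ has no nonzero finite dimensional ideal,
so $R=0$ and this coalgebra is not QcF.
\end{remark}

\section{Consequences for Hopf Algebras}

The applications in \cite[Section 2]{I2} depend on a comparison of the
multiplicities $n(S)$ and $p(T)$. It is enough to compare the two ranks of a
single functional. Related dimension estimates for spaces of integrals appear
in \cite{I3} and \cite{DNT}.

\begin{proposition}\label{one}
Let $C\neq0$. Suppose that $R\simeq C^{(I)}$ as right modules and
$L\simeq C^{(J)}$ as left modules, with $I$ and $J$ nonempty. Then $|I|=|J|=1$.
\end{proposition}

\begin{proof}
Proposition \ref{key} and its mirror image give $L=R\neq0$. Choose
$0\neq u\in R$. Then $r=\dim C\cdot u$ and $l=\dim u\cdot C$ are finite and
nonzero. As $(C\cdot u)^{(I)}\simeq Ru\subseteq Au$, Lemma \ref{rank} gives
$|I|\,r\leq l$. Symmetrically $|J|\,l\leq r$, and the claim follows.
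\end{proof}

Now let $C=H$ be a Hopf algebra. Its space of left integrals is
$$\textstyle\int_l=\{t\in A\mid at=a(1)t\text{ for all }a\in A\},$$
and $\int_r$ is defined symmetrically. We use the standard consequence of the
fundamental theorem of Hopf modules that
\begin{equation}\label{hopf}
L\simeq H^{(\dim\int_l)}\ \text{as left modules},\qquad
R\simeq H^{(\dim\int_r)}\ \text{as right modules};
\end{equation}
see \cite{Sw} or \cite[Chapter 5]{DNR}.

\begin{theorem}[Larson, Lin, Sullivan, Sweedler; see \cite{L,Su,Sw}]
For a Hopf algebra $H$, the following conditions and their mirror images are
all equivalent.\\
(i) $H$ is right co-Frobenius, that is, $H$ embeds in $A_A$.\\
(ii) $H$ is right QcF.\\
(iii) $H$ is right semiperfect, that is, every $E(S)$ is finite dimensional.\\
(iv) $L\neq0$.\\
(v) $\int_l\neq0$.\\
(vi) $\dim\int_l=1$.
\end{theorem}

\begin{proof}
Each condition implies (v). Indeed, (i)$\Rightarrow$(ii) and
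(vi)$\Rightarrow$(v) are trivial, and (ii)$\Rightarrow$(iv) follows from
Proposition \ref{key}(iii). Under (iii), any $E(S)^*$ is a nonzero rational
summand of ${}_AA$, which gives (iv). Lastly, (iv)$\Rightarrow$(v) by
\eqref{hopf}.

Assume (v). By \eqref{hopf} and Theorem \ref{main}, $H$ is QcF. So (ii) and
(iii) hold on both sides, and hence so do (iv) and (v). Proposition \ref{one}
now gives $\dim\int_l=\dim\int_r=1$, and \eqref{hopf} gives (i) on both sides.
The same argument applies starting from a mirror condition.
\end{proof}

\end{document}
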